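# Quasimultiplicative Cauchy kernels and the Hilbert problem from the area formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antipov and Silvestrov proved that every symmetric Schottky group has a quasimultiplicative Cauchy kernel. They used it to solve the Hilbert problem with discontinuous coefficients in a multiply connected circular domain. Their proofs rest on abelian integrals and on the Riemann–Roch theorem for multiplicative functions. We give short elementary proofs of both results. The kernel is a geometrically convergent series of reflections, and its convergence follows from the nonnegativity of one area.

## 1. Introduction

### Previous work

The main results of Antipov and Silvestrov [AS] are the existence of the kernel (their Theorem 4.1) and the solution formula and solvability theorems of their §5. Their proof passes to a compact Riemann surface and takes a first kernel from the existence theory of abelian integrals. It then uses the multiplicative Riemann–Roch theorem, both to obtain a second kernel and to count solutions. They have a series for the kernel only for groups of Burnside's first class. The earlier approach of Antipov and Crowdy [AC] uses the Schottky–Klein prime function and Jacobi inversion.

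The most elementary previous method known to me is Mityushev's [M1, M2, MR]. It gives suitably ordered Poincaré series for every circular domain, including series with unimodular multipliers, and applies them to the Hilbert problem. Convergence is proved indirectly. One shows that a reflection operator is compact, excludes eigenvalues of modulus at least one by means of an $\mathbb R$-linear conjugation problem, and applies spectral theory.

A direct termwise estimate of reflection series is given in [DEP], but it needs a separation hypothesis ($N\lambda^{-4}<1$ in the notation below). For continuous coefficients, the solvability counts are classical [G, V].

### What is new

The contribution is the proof. Inequality (8) shows that each round of reflections contracts an explicit norm by the factor $\lambda^{-2}$, for every circular domain and every unitary character. This inequality replaces both the Riemann surface theory and the compactness and spectral arguments. It constructs the two kernels of [AS] at once, with an explicit rate of convergence.

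The kernel theorem needs only Laurent series and Green's formula. The Hilbert problem needs, in addition, basic one-variable function theory and the boundary behaviour of the ordinary Cauchy integral.

Several ingredients are borrowed:

- The reflection recursion is the one Mityushev uses, and dilated discs appear in [DEP].
- Inequality (8) is a form of Gronwall's area argument. For related uses of Dirichlet integrals, see Schiffer [S].
- The shape of the solution formula is from [AS].
- Applying a dimension inequality to both a problem and its adjoint is a classical device.

## 2. Statements

Let $\Delta_\nu=\{|z-\delta_\nu|<\rho_\nu\}$, $0\le\nu\le N$, be discs with disjoint closures. Let $L_\nu=\partial\Delta_\nu$, oriented clockwise, and let $E_\nu$ be the open exterior of $\Delta_\nu$, including $\infty$. Put $D=\bigcap E_\nu$ and $L=\bigcup L_\nu$. Fix $\lambda>1$ such that the closed discs $|z-\delta_\nu|\le\lambda\rho_\nu$ are still disjoint.

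Let $T_\nu$ be the reflection in $L_\nu$, and put $T=T_0$ and $\sigma_\nu=T_\nu T$. The symmetric Schottky group $G$ consists of the words of even length in the $T_\nu$. It is free on $\sigma_1,\dots,\sigma_N$. A word is *reduced* if adjacent letters differ, and $|\sigma|$ denotes the reduced length.

Let $\mathfrak D_m$ be the union of the images of $\overline D$ under all words of length at most $m$. The interiors of these sets exhaust the region of discontinuity $\mathfrak D$. The open set $O=\overline D\cup\bigcup_\nu T_\nu D$ contains the fundamental region $D\cup TD\cup L$ of [AS].

A *character* is a homomorphism $\sigma\mapsto H_\sigma$ from $G$ to the unit circle. The characters in [AS] are of this kind (see also Remark 2). We write $H_\nu=H_{\sigma_\nu}$, so $H_0=1$.

**Theorem A (the kernel).** *For every character $H$ and every finite $\tau\in\overline D$, the series*
$$
M(z,\tau)=\sum_{n=0}^\infty\ \sum_{|\sigma|=2n}\frac1{H_\sigma}\left(\frac1{\tau-\sigma z}-\frac1{\tau-\sigma\infty}\right)\tag{1}
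$$
*converges to a meromorphic function of $z\in\mathfrak D$. As $n\to\infty$, the inner sum is $O(\lambda^{-4n})$ on each $\mathfrak D_m$, uniformly in $z,\tau,H$. Moreover:*

1. *$M(z,\tau)-1/(\tau-z)$ is holomorphic in $z\in O$ and jointly continuous in $(z,\tau)$;*
2. *$M(\infty,\tau)=0$;*
3. *$M(\sigma z,\tau)=H_\sigma M(z,\tau)+M(\sigma\infty,\tau)$ for all $\sigma\in G$.*

This contains Theorem 4.1 of [AS]. The case $H\equiv1$ gives their quasiautomorphic kernel.

### The Hilbert problem

Fix a finite set $\Theta\subset L$. A function on $L$ is *piecewise Hölder* if it is Hölder continuous apart from jumps at points of $\Theta$. A function is *admissible* if it is holomorphic in $D$, locally Hölder on $\overline D\setminus\Theta$, and $O(|z-t|^{-\gamma})$ with some $\gamma<1$ at each $t\in\Theta$.

Let $f$ and $c$ be piecewise Hölder, with $\inf|f|>0$ and $c$ real. We seek the admissible $\phi$ with $\operatorname{Re}(\bar f\phi)=c$ on $L\setminus\Theta$. Equivalently,
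$$
\phi=p\bar\phi+q,\qquad p=-f/\bar f,\qquad q=2c/\bar f.\tag{2}
$$
Extending $\phi$ by reflection gives the equivalent automorphic Riemann–Hilbert problem of [AS].

Write $t^-$ and $t^+$ for the limits just before and just after $t$ along $L$. Define $\beta_t\in[0,1)$ by $p(t^+)=e^{2\pi i\beta_t}p(t^-)$. Let $2\pi K_\nu$ be the increment of $\arg p$ around $L_\nu$, each jump being counted as $2\pi\beta_t$. The *index* is the integer $K=\operatorname{ind}p=\sum K_\nu$. Write
$$K_\nu=2\kappa_\nu-l_\nu,\qquad \kappa_\nu\in\mathbb Z,\quad l_\nu\in\{0,1\}.$$
These are the index and the integers $\kappa_\nu,l_\nu$ of [AS].

Choose points $t_\nu\in L_\nu$ and distinct finite points $z_{\nu j}\in D$, $1\le j\le|\kappa_\nu|$. Let $Z^\pm$ be the set of those $z_{\nu j}$ with $\pm\kappa_\nu>0$. For a density $g$ on $L$ and constants $C_0\in\mathbb R$, $C_b\in\mathbb C$, put
$$
\begin{gathered}
Y(z)=\frac1{4\pi i}\int_L M(z,\tau)g(\tau)\,d\tau+\sum_{b\in Z^+}C_bM(z,b),\\
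\psi(z)=C_0+Y(z)+\overline{Y(Tz)},\qquad y_\nu=Y(\sigma_\nu\infty).
\end{gathered}\tag{3}
$$
Note that $y_0=0$.

**Theorem B (the Hilbert problem).** *There are a character $H$ and a function $\chi$, independent of $c$ and constructed explicitly in §5, with the following property. Take $g=q/\chi$ in (3). Then $\phi=\chi\psi$ gives a bijection between the solutions of (2) and the constants $(C_0,C_b)$ that satisfy*
$$
\begin{aligned}
\operatorname{Im}\big(H_\nu^{-1/2}(C_0+y_\nu)\big)&=0&&(1\le\nu\le N),\\
\psi(b)&=0&&(b\in Z^-),\\
\operatorname{Re}\big(H_\nu^{-1/2}\psi(t_\nu)\big)&=0&&(l_\nu=1).
\end{aligned}\tag{4}
$$
*Let $s$ be the rank of this real linear system, and put*
$$d=2|Z^+|+1-s,\qquad e=N+2|Z^-|+\textstyle\sum l_\nu-s .$$
*The homogeneous problem has exactly $d$ independent solutions over $\mathbb R$. Problem (2) is solvable if and only if $c$ satisfies $e$ independent real linear conditions. Finally,*
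$$
d-e=K-N+1,\qquad d=0\ \text{ if }K<0,\qquad e=0\ \text{ if }K>2N-2 .
$$

Thus for $K<0$ there are $N-K-1$ conditions, and the solution is unique. For $K>2N-2$ the problem is always solvable, with $K-N+1$ free real constants. Theorem B contains both theorems of [AS, §5], apart from one clause that is false as printed and is corrected in Remark 1.

## 3. Proof of Theorem A

We use Green's formula in the following form. If $U$ is holomorphic on the closure of a smoothly bounded domain $\Omega$ of the sphere, then
$$
\iint_\Omega|U'|^2\,dx\,dy=\frac1{2i}\oint_{\partial\Omega}\overline U\,dU.\tag{5}
$$

**Step 1: the recursion.** Put $k(z)=1/(\tau-z)$ and $R_\nu u=H_\nu\,\overline{u\circ T_\nu}$. Each $R_\nu$ is a real-linear involution.

For $n\ge1$, let $u_\nu^n$ be the sum of the rational functions $R_{\nu_1}\cdots R_{\nu_n}k$ over all reduced words with $\nu_1=\nu$. Put $U^n=\sum_\nu u_\nu^n$ and $U^0=k$. Since $R_\nu R_\mu u=H_\sigma^{-1}\,u\circ\sigma$ for $\sigma=T_\mu T_\nu$, the inner sum in (1) is $U^{2n}(z)-U^{2n}(\infty)$.

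By definition, $u^1_\nu=R_\nu k$, and for $n\ge1$,
$$
u_\nu^{n+1}=R_\nu\sum_{\mu\ne\nu}u_\mu^n,\qquad\text{that is,}\qquad U^n=u_\nu^n+R_\nu u_\nu^{n+1}.\tag{6}
$$
The function $k$ is holomorphic in each $\Delta_\nu$, and $T_\nu E_\nu=\Delta_\nu\subset E_\mu$ for $\mu\neq\nu$. By induction, $u_\nu^n$ is holomorphic in $E_\nu$. Expand
$$u_\nu^n=\sum_{j\ge0}a^n_{\nu j}w^{-j},\qquad w=(z-\delta_\nu)/\rho_\nu .$$
In this coordinate $T_\nu$ is $w\mapsto1/\bar w$. So (6) says that the Laurent series of $U^n$ on $1<|w|\le\lambda$ is
$$
U^n=\sum_{j\ge0}a^n_{\nu j}w^{-j}+H_\nu\sum_{j\ge0}\overline{a^{n+1}_{\nu j}}\,w^j.\tag{7}
$$
The negative powers record round $n$, and the positive powers record round $n+1$.

**Step 2: the contraction.** Apply (5) to $U^n$ outside the dilated discs, and evaluate the boundary integrals by (7). The area is nonnegative, so
$$
\boxed{\ \sum_{\nu,j}j\,|a^{n+1}_{\nu j}|^2\lambda^{2j}\ \le\ \sum_{\nu,j}j\,|a^{n}_{\nu j}|^2\lambda^{-2j}=:S_n.\ }\tag{8}
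$$
Hence $S_{n+1}\le\lambda^{-4}S_n$, and $|a^{n+1}_{\nu j}|\le\lambda^{-j}\sqrt{S_n}$ for $j\ge1$. Also
$$|a^1_{\nu j}|=\rho_\nu^j/|\tau-\delta_\nu|^{j+1}\le1/\rho_\nu,$$
so $S_1$ is bounded independently of $\tau$ and $H$. Writing $\operatorname{osc}_Au=\sup_{z,z'\in A}|u(z)-u(z')|$, we conclude that
$$\operatorname{osc}_{\overline E_\nu}u_\nu^n\le C\lambda^{-2n}\qquad(n\ge2).$$

**Step 3: convergence on $\mathfrak D$.** The sets $\overline E_\nu$ and $T_\nu\mathfrak D_m$ meet, and together they cover $\mathfrak D_{m+1}$. By (6),
$$
\operatorname{osc}_{\mathfrak D_{m+1}}u_\nu^{n+1}\le\operatorname{osc}_{\overline E_\nu}u_\nu^{n+1}+\sum_{\mu\ne\nu}\operatorname{osc}_{\mathfrak D_m}u_\mu^n .
$$
Induction on $m$, starting from $\mathfrak D_0=\overline D$, gives
$$\operatorname{osc}_{\mathfrak D_m}u_\nu^n\le C(m)\lambda^{-2n}\qquad(n\ge m+2).$$
This proves the convergence assertion, and (ii) is immediate.

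For $\sigma\ne\mathrm{id}$, the pole $\sigma^{-1}\tau$ lies in some $T_\mu\overline\Delta_\nu$ with $\mu\ne\nu$, and hence outside $O$. Uniform convergence now gives (i).

**Step 4: the transformation law.** By (6), for $j\ge1$,
$$R_\nu U^{2j}=U^{2j-1}-u_\nu^{2j-1}+u_\nu^{2j+1}.$$
Summing, and using $R_\nu U^0=u^1_\nu$, we get
$$
R_\nu(U^0+U^2+\dots+U^{2n})=(U^1+U^3+\dots+U^{2n-1})+u_\nu^{2n+1}.
$$
The bracket on the right does not depend on $\nu$, and the oscillation of the last term tends to zero. Therefore $R_\nu M-R_0M$ is constant in $z$.

Applying $R_0$ shows that $M\circ\sigma_\nu-H_\nu M$ is constant. This property passes from the generators to every $\sigma\in G$. Setting $z=\infty$ identifies the constant and proves (iii). ∎

## 4. Two lemmas

We quote one standard fact about the ordinary Cauchy integral $\mathcal Cg(z)=\frac1{2\pi i}\int_L\frac{g(\tau)\,d\tau}{\tau-z}$; see [G, Chapter I].

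> **Plemelj–Privalov.** Let $g$ be piecewise Hölder. Near any $t\in L$, on either side of $L$, the function $\mathcal Cg$ equals $\frac{g(t^-)-g(t^+)}{2\pi i}\log(z-t)$ plus a function that is Hölder up to $L$. On $L\setminus\Theta$ we have $(\mathcal Cg)^+-(\mathcal Cg)^-=g$, where $+$ denotes the limit from $D$.

Call a function on $D$ *tame at $t\in L$* if near $t$ it equals $A\log(z-t)$ plus a function that is Hölder up to $L$, where $A=0$ unless $t\in\Theta$.

**Lemma 1.** *Let $u$ be admissible and satisfy $u=P\bar u+Q$ on $L\setminus\Theta$, where $P,Q$ are real-analytic on $L$ and $|P|=1$. Then $u$ is holomorphic on $\overline D$. Moreover:*

*(a) if $P$ and $Q$ are constant on each circle, then $u$ is constant;*

*(b) if $Q=0$ and $\operatorname{ind}P<0$, then $u=0$.*

*Proof.* Extend $P,Q$ holomorphically to a neighbourhood of $L$. Then $P(z)\overline{u(T_\nu z)}+Q(z)$ continues $u$ across $L_\nu\setminus\Theta$. The points of $\Theta$ become isolated singularities of order less than one, so they are removable.

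In case (a), $\bar u\,du=\bar P(u-Q)\,du$ is exact on each circle. By (5), $u'=0$.

In case (b), suppose $u\not\equiv0$. Then $P=u/\bar u$. The argument principle, with indentations at boundary zeros, gives
$$\operatorname{ind}P=2\,\#\{\text{zeros in }D\}+\#\{\text{zeros on }L\}\ge0,$$
a contradiction. ∎

**Lemma 2.** *Let $H$ be any character, and let $g$ be piecewise Hölder with $g=-H_\nu\bar g$ on $L_\nu$. The function $\psi$ in (3) is holomorphic in $D$, apart from simple poles at $b\in Z^+$ with residues $-C_b$. It is tame at each $t\in L$, with $A=(g(t^-)-g(t^+))/(2\pi i)$. On $L_\nu\setminus\Theta$,*
$$
\psi-H_\nu\bar\psi=g+(C_0+y_\nu)-H_\nu\overline{(C_0+y_\nu)}.\tag{9}
$$
*If $g_1(\tau)=g(\tau)/(\tau-t)$ is also piecewise Hölder, then $(\psi(z)-\psi(t))/(z-t)$ is tame at $t$.*

*Proof.* By Theorem A(i), $Y$ equals $\frac12\mathcal Cg+\sum C_b/(b-z)$ plus a function holomorphic in $O$. This gives the poles of $\psi$. By Theorem A(iii) and $T_\nu=\sigma_\nu T$,
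$$
\psi=C_0-H_\nu\bar y_\nu+Y+R_\nu Y\qquad\text{in }D.
$$
On $L_\nu$, the last two terms have boundary value $Y^++H_\nu\overline{Y^-}$. Since $Y^+-Y^-=g/2$, they contribute $g/2-H_\nu\bar g/2=g$ to $\psi-H_\nu\bar\psi$. This proves (9).

Near $t\in L_\nu$, the function $\overline{T_\nu z-t}$ is $z-t$ times a nonvanishing holomorphic function. Hence $Y$ and $R_\nu Y$ are both tame, each with coefficient $A/2$. The last assertion follows in the same way from the identity $\mathcal Cg=(z-t)\,\mathcal Cg_1+\text{const}$. ∎

## 5. Proof of Theorem B

**Step 1: reduction to constant coefficients.** Put
$$
r(z)=\prod_{\nu=0}^N\left[\Big(\frac{z-\delta_\nu}{z-t_\nu}\Big)^{l_\nu}\prod_{j=1}^{|\kappa_\nu|}\Big(\frac{z-z_{\nu j}}{z-\delta_\nu}\Big)^{\operatorname{sgn}\kappa_\nu}\right].
$$
On $L_\nu$, the quotient of $(z-\delta_\nu)/(z-t_\nu)$ by its conjugate is $-(z-\delta_\nu)/(t_\nu-\delta_\nu)$. So $r/\bar r$ is real-analytic on $L$, with winding number $2\kappa_\nu-l_\nu=K_\nu$ along $L_\nu$. It follows that $p\bar r/r=e^{i\theta}$ for a real piecewise Hölder function $\theta$ with jumps $\theta(t^+)-\theta(t^-)=2\pi\beta_t$.

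Let $\Gamma$ be the function $\psi$ of Lemma 2 for the trivial character, with $g=i\theta$ and all constants zero. By (9), $\Gamma-\bar\Gamma=i\theta-i\gamma_\nu$ on $L_\nu$, where the $\gamma_\nu$ are real constants and $\gamma_0=0$. Define
$$
X=e^\Gamma,\qquad\chi=rX,\qquad H_\nu=e^{i\gamma_\nu}.
$$
Then $p=H_\nu\chi/\bar\chi$ on $L_\nu$, and (2) becomes
$$
\phi/\chi-H_\nu\overline{\phi/\chi}=g,\qquad g=q/\chi.\tag{10}
$$

Near $t\in\Theta$, the function $X$ is $(z-t)^{-\beta_t}$ times a nonvanishing Hölder function. So $X$ is admissible and $1/X$ is Hölder up to $L$. As $1/r$ is holomorphic near $L$, the density $g$ is piecewise Hölder. So is $g(\tau)/(\tau-t_\nu)$ when $l_\nu=1$. Finally, $q=-p\bar q$ gives $g=-H_\nu\bar g$. Thus Lemma 2 applies to $g$.

**Step 2: the solution formula.** Let $\phi$ solve (2). The function $\phi/\chi$ is admissible, apart from at most simple poles on $Z^+$. Choose the $C_b$ so that $\psi$ has the same residues.

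By (9), (10) and Lemma 1(a), the difference $\phi/\chi-\psi$ is constant. The relation on $L_0$ shows that this constant is real. Hence $\phi=\chi\psi$ for a unique choice of $(C_0,C_b)$.

It remains to decide when $\chi\psi$ is a solution.

- By (9), it satisfies the boundary relation exactly when the first line of (4) holds.
- It is holomorphic in $D$ exactly when the second line holds.
- If $l_\nu=1$, then $|\chi|\ge\text{const}/|z-t_\nu|$ near $t_\nu$, so admissibility forces $\psi(t_\nu)=0$. Conversely, if these values vanish, then $r\psi$ is tame at every point of $L$ by Lemma 2. Hence $Xr\psi$ has admissible boundary behaviour.

When $l_\nu=1$ we have $g(t_\nu)=0$, so the boundary relation makes $H_\nu^{-1/2}\psi(t_\nu)$ real. The condition $\psi(t_\nu)=0$ is therefore the third line of (4). This proves the bijection.

Linear algebra now gives $d$ independent homogeneous solutions and $e$ linear solvability conditions on $c$. Also,
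$$d-e=\textstyle\sum(2\kappa_\nu-l_\nu)-N+1=K-N+1 .$$
Let $e'\le e$ be the number of these conditions that are independent on Hölder continuous $c$.

**Step 3: negative index.** Let $V(P)$ be the real space of admissible solutions of $u=P\bar u$. The coefficient
$$p_0=p\bar X/X=H_\nu r/\bar r$$
is real-analytic and has index $K$. By Lemma 1, the elements of $V(p_0)$ are holomorphic on $\overline D$. So $\phi\mapsto\phi/X$ is an isomorphism from $V(p)$ onto $V(p_0)$. Thus $d=\dim V(p_0)$, and Lemma 1(b) gives $d=0$ for $K<0$.

**Step 4: independence and large index.** Let $\ell$ denote arc length on $L$, and define
$$\omega\,d\ell=\frac{dt}{(t-\delta_0)^2},\qquad p_1=\frac{\bar\omega}{\omega\,p_0},\qquad d^*=\dim V(p_1).$$
The total winding number of $\omega$ is $-(N+1)+2$. Hence $p_1$ is real-analytic of index $2N-2-K$.

Let $P,P^*$ be $p_0,p_1$ in either order. Suppose that an admissible $u$ satisfies $u=P\bar u+Q$, and let $v\in V(P^*)$. Then $Qv\omega=uv\omega-\overline{uv\omega}$. The function $uv/(z-\delta_0)^2$ is holomorphic in $D$, is $O(z^{-2})$ at infinity, and has boundary singularities of order less than one. Cauchy's theorem gives
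$$
\int_LQ\,v\,\omega\,d\ell=0.\tag{11}
$$

For a solution $\phi$ of (2), take $P=p_0$, $u=\phi/X$ and $Q=2c/(\bar fX)$. For each nonzero $v\in V(p_1)$, the weight $v\omega/(\bar fX)$ is purely imaginary and nonzero almost everywhere. So (11) imposes $d^*$ independent real conditions on $c$. Therefore
$$
d^*\le e'\le e=d-(K-N+1).\tag{12}
$$

Now apply Steps 1 and 2 to the Hilbert problem with $f_1=i\sqrt{p_1}$, allowing one sign change on each circle. Its coefficient is $p_1$. Use (11) with $P=p_1$, with $u$ the solution itself, and with $v\in V(p_0)$. The same reasoning gives
$$
d\le d^*-\big((2N-2-K)-N+1\big)=d^*+(K-N+1).
$$
Hence equality holds throughout (12). The $e$ conditions are independent, and $e=d^*$. If $K>2N-2$, then $\operatorname{ind}p_1<0$, so $e=0$ by Lemma 1(b). ∎

## 6. Remarks on the scope

**1. Comparison with [AS, §5].** Take $t_\nu$ to be their starting point on $L_\nu$. By Lemma 1(a), our $\chi$ is their canonical function up to a real factor. Then $\phi=\chi\psi$ and (4) are their formulas (5.22)–(5.25).

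For $0\le K\le2N-2$, their last theorem says that the numbers of conditions and of free constants do *not exceed* $N-K-1$ and $K-N+1$, respectively. These inequalities must be reversed. For example, if $N=1$ and $f\equiv1$, both bounds are $0$, but $\phi=i$ solves the homogeneous problem and $d=e=1$. Theorem B gives the exact numbers for every $K$.

**2. Unimodularity cannot be dropped.** Let $N=1$, and choose a Möbius coordinate $\zeta$ in which $\sigma_1$ is $\zeta\mapsto a\zeta$. Suppose a kernel existed for the multiplier $H_1=a$. Then $\oint M\zeta^{-2}d\zeta$ would take the same value on a generic circle $|\zeta|=R$ and on its image under $\sigma_1$. This is impossible, because exactly one simple pole lies between the two circles.

**3. Groups without symmetry.** Theorem 4.1 of [AS] is stated for the symmetric group $G$, although their abstract mentions any Schottky group. For completeness, existence in that generality follows from (5) and the Fredholm alternative, in the manner of [MR]. Nothing above depends on this remark.

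Let $\Delta_j$, $j=\pm1,\dots,\pm N$, be bounded smooth Jordan domains with disjoint closures and exteriors $E_j$. Let $\sigma_j=\sigma_{-j}^{-1}$ be Möbius maps with $\sigma_jE_{-j}=\Delta_j$, and let $H_j=H_{-j}^{-1}$ be unimodular. Let $\tau$ be a finite point of $\bigcap E_j$. A point on one of the curves is handled by moving that pair of curves slightly.

Consider the Banach space of tuples $(u_j)$, each taken modulo constants, with $u_j$ holomorphic in $E_j$ and continuous on $\overline E_j$. The operator
$$(\mathcal Au)_j=H_j\sum_{i\ne-j}u_i\circ\sigma_{-j}$$
is compact by Montel's theorem. Suppose that
$$u_j=(\mathcal Au)_j+H_j\,k\circ\sigma_{-j}\quad\text{for all }j,$$
where $k=0$ or $k=1/(\tau-z)$. Then each $u_j$ continues across $\partial\Delta_j$. Substitution shows that $M=k+\sum u_j$ satisfies $M\circ\sigma_j=H_jM+\text{const}$ near $\partial\Delta_{-j}$.

If $k=0$, the integrals in (5) over paired curves cancel, so $M$ is constant. Each $u_j$ then extends holomorphically to the sphere and is constant. Thus $I-\mathcal A$ is injective, and hence invertible. Solving with $k=1/(\tau-z)$ and subtracting $M(\infty)$ gives the kernel on the fundamental domain. Since the group is free, the transformation law continues it to the whole region of discontinuity.

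## References

[AC] Y. A. Antipov and D. G. Crowdy, Riemann–Hilbert problem for automorphic functions and the Schottky–Klein prime function, *Complex Anal. Oper. Theory* 1 (2007), 317–334.

[AS] Y. A. Antipov and V. V. Silvestrov, Hilbert problem for a multiply connected circular domain and the analysis of the Hall effect in a plate, *Quart. Appl. Math.* 68 (2010), 563–590; arXiv:0912.0696. Citations refer to the arXiv version.

[DEP] T. K. DeLillo, A. R. Elcrat and J. A. Pfaltzgraff, Schwarz–Christoffel mapping of multiply connected domains, *J. Anal. Math.* 94 (2004), 17–47.

[G] F. D. Gakhov, *Boundary Value Problems*, Pergamon, 1966.

[M1] V. V. Mityushev, Convergence of the Poincaré series for some classical Schottky groups, *Proc. Amer. Math. Soc.* 126 (1998), 2399–2406.

[M2] V. V. Mityushev, Poincaré α-series for classical Schottky groups, in *Analytic Number Theory, Approximation Theory, and Special Functions*, Springer, 2014.

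[MR] V. V. Mityushev and S. V. Rogosin, *Constructive Methods for Linear and Nonlinear Boundary Value Problems for Analytic Functions*, Chapman & Hall/CRC, 2000.

[S] M. Schiffer, Fredholm eigen values of multiply-connected domains, *Pacific J. Math.* 9 (1959), 211–269.

[V] I. N. Vekua, *Generalized Analytic Functions*, Pergamon, 1962.
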